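\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pure}[1]{\langle #1\rangle_*}

\begin{document}

\title[Endomorphism rings by counting]{Prescribing the endomorphism ring of an almost free module by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

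\begin{abstract}
Let $\mu$ be a strong limit singular cardinal of countable cofinality, and suppose that the least $\lambda$ with $2^\lambda>2^\mu$ is below $2^\mu$. Asgharzadeh, Golshani and Shelah used the Super Black Box to realize every cotorsion-free ring of size less than $\mu$ as the endomorphism ring of a $\mu^+$-free module of size $\lambda$.

We give a short proof in which the prediction principle is replaced by the remark that $2^\mu$ sets cannot exhaust the subsets of $\lambda$. From the Super Black Box we retain only Shelah's theorem that a $\mu^+$-free family of $\lambda$ countable subsets of $\mu$ exists. For $\lambda<\mu^{+\omega_1}$, and so when $\mu^+<2^\mu<2^{\mu^+}$, we also construct this family by an elementary recursion.
\end{abstract}

\maketitle

\section{Introduction}

Baer's realization problem asks for the rings that occur as endomorphism rings of abelian groups. We are concerned with its almost free version:
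\begin{quote}
\emph{How close to free can an $R$-module be, if its only additive endomorphisms are the multiplications by elements of $R$?}
\end{quote}

Corner \cite{Cor} realized all countable reduced torsion-free rings by working inside a $\Z$-adic completion. Dugas and G\"obel \cite{DG} treated cotorsion-free rings under additional set-theoretic axioms, and a unified account in ZFC, based on Shelah's Black Box, was given by Corner and G\"obel \cite{CG}. Higher degrees of freeness are harder to reach. G\"obel, Herden and Shelah \cite{GHS} obtained $\aleph_n$-free realizations in ZFC for each finite $n$. We refer to \cite{GT} for the general theory.

Another approach starts from an inequality between powers of cardinals. It goes back to Chase's work on Whitehead groups \cite{Ch} and to the weak diamond of Devlin and Shelah \cite{DS}. From $2^{\aleph_0}<2^{\aleph_1}$, Shelah \cite{Sh81} built an endo-rigid strongly $\aleph_1$-free group of size $\aleph_1$. In \cite{Sh898} he used similar inequalities at a singular cardinal $\mu$ to get $\mu^+$-free groups with trivial dual. Recently Asgharzadeh, Golshani and Shelah applied the Super Black Box of \cite{Sh1268} to prove the following, which is the main result of their paper \cite[Theorem 1.2]{AGS}.

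\begin{theorem}\label{main}
Let $\mu$ be a strong limit singular cardinal with $\cf(\mu)=\aleph_0$, and suppose that $\lambda=\min\{\rho:2^\rho>2^\mu\}$ is smaller than $2^\mu$. Let $R$ be a ring of size $<\mu$ such that $(R,+)$ is cotorsion-free. Then $R\cong\End_\Z(M)$ for some $\mu^+$-free $R$-module $M$ of cardinality $\lambda$. If $(R,+)$ is $\sigma$-free for an infinite cardinal $\sigma$, then $(M,+)$ is $\min\{\sigma,\mu^+\}$-free.
\end{theorem}

Our purpose is to give a simpler proof. We derive Theorem \ref{main} from a statement in which no cardinal is required to be singular, regular or minimal. Free families of sets are recalled in Definition \ref{deffree}.

\begin{theorem}\label{count}
Let $\chi,\lambda,\theta$ be infinite cardinals and let $R$ be a ring such that:
\begin{enumerate}
\item[(a)] $2^\chi<2^\lambda$;
\item[(b)] there is a $\theta$-free family of $\lambda$ countably infinite subsets of $\chi$;
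\item[(c)] $|R|\le\chi$ and $(R,+)$ is cotorsion-free.
\end{enumerate}
Then $R\cong\End_\Z(M)$ for some $\theta$-free $R$-module $M$ of cardinality $\lambda$.
\end{theorem}

Section \ref{seccount} contains the proof, whose idea is as follows. The module $M$ lies between a free module $X$ and its completion. At a stage $\delta<\chi^+$ we have $\lambda$ elements $v_\gamma$ of the completion and one test element $t$. We choose a set $A\subseteq\lambda$, and adjoin $v_\gamma+t$ for $\gamma\in A$ and $v_\gamma$ for $\gamma\notin A$. If we adjoined $t$ as well, we would get a module $N$ that does not depend on $A$. An endomorphism $h$ that sends the new generators into $N$, but sends $t$ outside $N$, reveals our choice:
\[
A=\{\gamma<\lambda:h(v_\gamma)\notin N\}.
\]
The right-hand side depends on only $\chi$ values of $h$, so at most $2^\chi$ sets have this form. We let $A$ be any other set.

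The use of the completion and of test elements $\pi b$ with $\pi\in\widehat\Z$ is classical \cite{Cor,CG}. From \cite{AGS,Sh1268} we take the plan of attaching $\lambda$ ladders to each point of a stationary set, and from \cite{AGS} the shape of the generators and the reduction to the condition $h(b)\in Rb$. In \cite{AGS} the multiplier $\pi$ comes from a projection chosen separately for each ladder. It therefore has to be predicted, and the projection has to be extended to later stages by a relative freeness lemma. Here $\pi$ depends on $b$ and $h(b)$ alone. One test element then serves all ladders of a stage, and the count above is all the diagonalization we need. The proofs of freeness and of rigidity become independent of each other.

In Section \ref{secfree} we deduce Theorem \ref{main}. Hypothesis (b) is supplied by a theorem of Shelah on families of countable sets (Fact \ref{shelah}), the only result we quote that is not textbook material. Such a family is also part of the input of \cite{AGS}; see Remark \ref{row}. We do not reprove Shelah's theorem in general. We do give a direct proof for $\lambda<\mu^{+\omega_1}$, which covers the case $\mu^+<2^\mu<2^{\mu^+}$ singled out in \cite{AGS}.

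\section{Conveniences}

We fix terminology and collect the standard algebra that will be used. Rings are associative with $1\ne0$, and modules are unital left modules.

\begin{definition}\label{deffree}
Let $\theta$ be an infinite cardinal.
\begin{enumerate}
\item[(i)] An abelian group $C$ is \emph{cotorsion} if $\Ext(F,C)=0$ for every torsion-free $F$. A group with no nonzero cotorsion subgroup is \emph{cotorsion-free}.
\item[(ii)] An abelian group is \emph{$\theta$-free} if its subgroups of size $<\theta$ are free. An $R$-module is \emph{$\theta$-free} if each of its subsets of size $<\theta$ lies in a free submodule.
\item[(iii)] A family $\langle a_j:j\in J\rangle$ of countably infinite sets is \emph{free} if its members can be made pairwise disjoint by deleting finitely many points from each. It is \emph{$\theta$-free} if all its subfamilies of size $<\theta$ are free.
\end{enumerate}
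\end{definition}

For the rest of this section $(R,+)$ is cotorsion-free, hence torsion-free and reduced, and $X$ is a free $R$-module with a fixed basis. Thus $X$ embeds in its $\Z$-adic completion $\widehat X=\varprojlim X/n!X$. For the following see \cite[\S39]{Fu} and \cite{GT}.

\begin{fact}\label{compl}
\begin{enumerate}
\item[(i)] The group $\widehat X$ is torsion-free and reduced, with commuting actions of $R$ and $\widehat\Z$. The groups $\widehat X/X$ and $\widehat R/R$ are torsion-free and divisible.
\item[(ii)] An element of $\widehat X$ is determined by its coordinates, which lie in $\widehat R$. Its \emph{support}, the set of basis elements at which the coordinate is nonzero, is countable.
\item[(iii)] An additive map from $X$ to the completion of a free $R$-module has a unique continuous extension to $\widehat X$. The extension is $\widehat\Z$-linear, and it is $R$-linear if the given map is. We denote it by the same letter.
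\item[(iv)] Every element of $\widehat\Z$ has the form $\sum_{n<\omega}n!\,\ell_n$ with $\ell_n\in\Z$.
\end{enumerate}
\end{fact}

\begin{notation}
For $0\ne c\in R$, the group $\widehat\Z c$ is a nonzero image of the cotorsion group $\widehat\Z$. It is therefore cotorsion, and so it is not contained in $R$. Fix $\pi_c\in\widehat\Z$ with $\pi_cc\notin R$. As $\widehat R/R$ is torsion-free,
\begin{equation}\label{pi}
k\pi_cc\notin R\qquad\text{for every integer }k\ge1.
\end{equation}
For $Y\subseteq\widehat X$ we define a submodule containing $X$ by
\[
\pure{Y}=\Big\{z\in\widehat X: kz\in X+\sum_{y\in Y}Ry\text{ for some integer }k\ge1\Big\}.
\]
\end{notation}

The group $\pure Y/X$ is divisible and $\widehat X$ is reduced. Hence an additive endomorphism $h$ of $\pure Y$ agrees with the continuous extension of $h{\restriction}X$, and we may regard $h$ as a $\widehat\Z$-linear map on all of $\widehat X$.

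\begin{lemma}\label{additive}
If $(R,+)$ is $\sigma$-free and $M$ is a $\theta$-free $R$-module, then $(M,+)$ is $\min\{\sigma,\theta\}$-free.
\end{lemma}

\begin{proof}
A subgroup $G$ of size $<\min\{\sigma,\theta\}$ lies in a free $R$-module, and hence in the direct sum of its coordinate projections. These are subgroups of $R$ of size $<\sigma$, so they are free. Thus $G$ is a subgroup of a free abelian group.
\end{proof}

\section{Counting and a realization theorem}\label{seccount}

This section is devoted to Theorem \ref{count}. Note that (a) gives $\chi^+\le\lambda$.

\begin{proof}[Proof of Theorem \ref{count}]
There are five steps.

\medskip
\noindent\textit{Step 1: the module.}

Let $X$ be the free $R$-module on the elements $e_{\alpha,\xi}$ with $\alpha<\chi^+$ and $\xi<\chi$. Call $\alpha$ the \emph{height} of $e_{\alpha,\xi}$. For $\delta<\chi^+$ let $X_\delta$ be spanned by the basis elements of height $<\delta$. Then $|X_\delta|\le\chi$, and $\widehat X_\delta$ is the closed submodule of $\widehat X$ consisting of the elements supported at heights $<\delta$.

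Let $B$ be the set of elements of $X$ with at least one coordinate equal to $1$. Since $|B|=\chi^+$, the splitting theorem for stationary sets \cite[Theorem 8.10]{Je} gives pairwise disjoint stationary sets
\[
S_{b,c}\subseteq\{\delta<\chi^+:\cf(\delta)=\aleph_0\}\qquad(b\in B,\ 0\ne c\in R).
\]
After removing initial segments, we have $b\in X_\delta$ for all $\delta\in S_{b,c}$. Let $S$ be the union of these sets. For $\delta\in S_{b,c}$ put
\[
b_\delta=b,\qquad t_\delta=\pi_cb,
\]
and fix a strictly increasing sequence $\langle\delta_n:n<\omega\rangle$ with supremum $\delta$ such that $b\in X_{\delta_0}$.

Index the family in (b) by $J=S\times\lambda$, and list its $j$-th member without repetition as $\{\xi_{j,n}:n<\omega\}$. For $j=(\delta,\gamma)\in J$ set
\[
x_{j,n}=e_{\delta_n,\xi_{j,n}},\qquad v_j=\sum_{n<\omega}n!\,x_{j,n}\in\widehat X_\delta .
\]
The \emph{ladders} $\{x_{j,n}:n<\omega\}$, $j\in J$, again form a $\theta$-free family. In particular, any two of them have finite intersection.

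\begin{construction}\label{constr}
We define elements $y_{\delta,\gamma}\in\widehat X_\delta$, $\gamma<\lambda$, by recursion on $\delta\in S$. At stage $\delta$ let
\[
N_\delta=\pure{\{y_j:j\in(S\cap\delta)\times\lambda\}\cup\{v_{\delta,\gamma}:\gamma<\lambda\}\cup\{t_\delta\}}.
\]
Each additive map $\varphi:X_\delta\to\widehat X$ extends to $\widehat X_\delta$, and so determines a set
\[
D_\delta(\varphi)=\{\gamma<\lambda:\varphi(v_{\delta,\gamma})\notin N_\delta\}.
\]
The number of such maps is at most $|\widehat X|^\chi\le((\chi^+)^{\aleph_0})^\chi=2^\chi<2^\lambda$. Choose $A_\delta\subseteq\lambda$ different from every $D_\delta(\varphi)$, and put
\[
y_{\delta,\gamma}=
\begin{cases}
v_{\delta,\gamma}+t_\delta&\text{if }\gamma\in A_\delta,\\
v_{\delta,\gamma}&\text{if }\gamma\notin A_\delta.
\end{cases}
\]
When the recursion is complete, let $M=\pure{\{y_j:j\in J\}}$.
\end{construction}

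The support of $y_j$ differs from the $j$-th ladder by a finite set, so the $y_j$ are distinct. As $|X|\le\lambda$ and $\widehat X$ is torsion-free, $|M|=\lambda$.

\medskip
\noindent\textit{Step 2: freeness.}

\begin{claim}\label{free}
If $u\subseteq J$ and $|u|<\theta$, then $\pure{\{y_j:j\in u\}}$ is a free $R$-module. Hence $M$ is $\theta$-free.
\end{claim}

\begin{proof}
Choose $m_j<\omega$ for $j\in u$ so that the tails $\{x_{j,n}:n\ge m_j\}$ are pairwise disjoint.

We first remove the summands $t_\delta$ by a change of basis. By Fact \ref{compl}(iv), for $j=(\delta,\gamma)\in u$ there are integers $\ell_{j,n}$ with
\[
y_j=\sum_{n<\omega}n!\,(x_{j,n}+\ell_{j,n}b_\delta).
\]
Let $\psi:X\to X$ be the $R$-linear map that sends $x_{j,n}$ to $x_{j,n}+\ell_{j,n}b_\delta$ for $j=(\delta,\gamma)\in u$ and $n\ge m_j$, and fixes the other basis elements. The map $\psi-1$ sends each basis element of height $\alpha$ into $X_\alpha$. Since heights are ordinals, $\psi-1$ is locally nilpotent. So $\psi$ is an automorphism of $X$, and hence of $\widehat X$. As $\psi(v_j)-y_j\in X$ for $j\in u$, it maps $V=\pure{\{v_j:j\in u\}}$ onto $\pure{\{y_j:j\in u\}}$.

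It remains to find a basis of $V$. Take the basis elements of $X$ that lie in none of the tails, together with the elements
\[
v_j^n=\sum_{i\ge n}\frac{i!}{n!}\,x_{j,i}\qquad(j\in u,\ n\ge m_j).
\]
These are linearly independent. Indeed, if some $v_j^n$ has a nonzero coefficient in a linear combination, and $n$ is least for this $j$, then that coefficient is the coordinate of the combination at $x_{j,n}$. Let $F$ be their span. The relations
\[
v_j^n-(n+1)v_j^{n+1}=x_{j,n},\qquad v_j-n!\,v_j^n\in X
\]
show that $X+\sum_{j\in u}Rv_j\subseteq F\subseteq V$ and that $F/X$ is divisible. So $F/X$ is a direct summand of the torsion-free group $V/X$, with torsion quotient. Therefore $F=V$.
\end{proof}

\noindent\textit{Step 3: supports.}

Let $t=\pi_cb$, where $b\in B$ and $0\ne c\in R$. Each $z\in\pure{M\cup\{t\}}$ satisfies an equation
\begin{equation}\label{form}
kz=x+rt+\sum_{j\in w}r_jy_j,
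\end{equation}
where $k\ge1$, $x\in X$, $r\in R$, the set $w\subseteq J$ is finite, and $0\ne r_j\in R$. For $z\in M$ we take $r=0$. The elements $x$, $t$ and $t_\delta$ have finite support, and distinct ladders have finite intersection. Hence:
\begin{quote}
$(\dagger)$ With finitely many exceptions, the coordinates of $kz$ are $n!\,r_j\ne0$ at $x_{j,n}$ for $j\in w$ and $n<\omega$, and $0$ elsewhere.
\end{quote}
It follows that for every $\delta\in S$,
\begin{equation}\label{sandwich}
M\cap\widehat X_\delta\subseteq N_\delta\subseteq\pure{M\cup\{t_\delta\}}.
\end{equation}
For the first inclusion, let $z\in M\cap\widehat X_\delta$ and $(\delta',\gamma)\in w$. By $(\dagger)$ we have $\delta'_n<\delta$ for all large $n$. So $\delta'\le\delta$, which gives $y_{\delta',\gamma}\in N_\delta$. Thus $z\in N_\delta$. The second inclusion is immediate from Construction \ref{constr}.

\medskip
\noindent\textit{Step 4: the effect of the choice of $A_\delta$.}

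From now on fix $h\in\End_\Z(M)$.

\begin{claim}\label{key}
If $b\in B$ and $0\ne c\in R$, then $\pi_ch(b)\in\pure{M\cup\{\pi_cb\}}$.
\end{claim}

\begin{proof}
Supports are countable and $|X_\alpha|\le\chi$, so for each $\alpha<\chi^+$ there is $f(\alpha)<\chi^+$ with $h[X_\alpha]\subseteq\widehat X_{f(\alpha)}$. By stationarity, some $\delta\in S_{b,c}$ is closed under $f$. Then $h[X_\delta]\subseteq\widehat X_\delta$, and by continuity $h[\widehat X_\delta]\subseteq\widehat X_\delta$. Now \eqref{sandwich} gives
\[
h(y_{\delta,\gamma})\in N_\delta\qquad\text{for all }\gamma<\lambda .
\]
Suppose that $h(t_\delta)\notin N_\delta$. For $\gamma\notin A_\delta$ we have $h(v_{\delta,\gamma})=h(y_{\delta,\gamma})\in N_\delta$. For $\gamma\in A_\delta$ we have $h(v_{\delta,\gamma})=h(y_{\delta,\gamma})-h(t_\delta)\notin N_\delta$. So $A_\delta=D_\delta(h{\restriction}X_\delta)$, against the choice of $A_\delta$. Therefore $\pi_ch(b)=h(t_\delta)\in N_\delta$, and the second inclusion in \eqref{sandwich} proves the claim.
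\end{proof}

\noindent\textit{Step 5: $h$ is a multiplication.}

Let $b\in B$. We first show that $h(b)\in X$. Write \eqref{form} for $z=h(b)$, suppose that there is some $j\in w$, and put $c=r_j$. By Claim \ref{key} and $(\dagger)$, there is $k'\ge1$ such that all but finitely many coordinates of $k'\pi_cz$ lie in $R$. But for all large $n$ the coordinate of $kk'\pi_cz$ at $x_{j,n}$ is $k'n!\,\pi_cc$, which contradicts \eqref{pi}. So $w=\emptyset$, whence $kz\in X$ and $z\in X$.

Next we show that $h(b)\in Rb$. Since $b$ has a coordinate equal to $1$, it belongs to a basis of $X$. So if $h(b)\notin Rb$, there is an $R$-linear map $d:X\to R$ with $d(b)=0$ and $c:=d(h(b))\ne0$. By Claim \ref{key} we can write \eqref{form} for $z=\pi_ch(b)$ and $t=\pi_cb$. This $z$ has finite support, so $w=\emptyset$ by $(\dagger)$, and the equation reads
\[
k\pi_ch(b)=x+r\pi_cb .
\]
Applying $d$ gives $k\pi_cc=d(x)\in R$, which again contradicts \eqref{pi}.

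In particular, each basis element $e$ satisfies $h(e)=s_ee$ for some $s_e\in R$. Let $x\in X$, and let $e$ be any basis element outside the supports of $x$ and $h(x)$. Then $e+x\in B$, so $s_ee+h(x)=s(e+x)$ for some $s\in R$. The coordinate at $e$ gives $s=s_e$, and so $h(x)=s_ex$. Taking for $x$ another basis element, we see that $s_e$ does not depend on $e$. Thus $h$ is multiplication by one element of $R$ on $X$, and by continuity on $M$.

So the natural ring homomorphism $R\to\End_\Z(M)$ is onto. It is injective because $M$ contains the nonzero free module $X$.
\end{proof}

\section{Realization via free families}\label{secfree}

To obtain Theorem \ref{main} it remains to supply hypothesis (b) of Theorem \ref{count}.

\begin{fact}[Shelah, {\cite[\S4]{Sh1268}}]\label{shelah}
Let $\mu$ be a strong limit singular cardinal of cofinality $\aleph_0$, and let $\mu<\lambda<2^\mu$. Then there is a $\mu^+$-free family of $\lambda$ countably infinite subsets of $\mu$.
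\end{fact}

In \cite{Sh1268} the members of the family are sequences in ${}^\omega\mu$. Their graphs, which are subsets of $\omega\times\mu$, give the form stated here.

\begin{proof}[Proof of Theorem \ref{main}]
We have $\mu<\lambda<2^\mu<2^\lambda$. By Fact \ref{shelah}, Theorem \ref{count} applies with $\chi=\mu$ and $\theta=\mu^+$, and yields $M$. The assertion about $(M,+)$ is Lemma \ref{additive}.
\end{proof}

\begin{remark}\label{row}
\begin{enumerate}
\item[(i)] The same proof works for $|R|\le\mu$ and for every $\lambda$ with $\mu<\lambda<2^\mu<2^\lambda$.
\item[(ii)] For Theorem \ref{main} we need no input beyond that of \cite{AGS}. The Super Black Box \cite[Theorem 0.6]{Sh1268} provides a $\mu^+$-free system of ladders $C^\delta_\gamma\subseteq\delta$, for $\gamma<\lambda$ and stationarily many $\delta<\lambda$, together with a prediction property. Discard the prediction property and keep a single $\delta$. The ladders that remain witness (b) for $\chi=|\delta|+\mu$, and (a) holds by the minimality of $\lambda$.
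\end{enumerate}
\end{remark}

We close with a direct proof of Fact \ref{shelah} for $\lambda<\mu^{+\omega_1}$, so that in this range Theorem \ref{main} rests on textbook facts alone. The argument combines a recursion in the style of Luzin with the familiar proof that a left-separated metric space is $\sigma$-discrete.

\begin{proposition}
Let $\mu$ be a strong limit singular cardinal of cofinality $\aleph_0$, and let $\mu<\lambda<\min\{2^\mu,\mu^{+\omega_1}\}$. Then there is a $\mu^+$-free family of $\lambda$ countably infinite subsets of $\mu$.
\end{proposition}

\begin{proof}
Fix an increasing sequence $\langle\mu_n:n<\omega\rangle$ of cardinals with supremum $\mu$.

For each cardinal $\nu$ with $\mu\le\nu<\mu^{+\omega_1}$ there is a family $\mathcal P_\nu\subseteq[\nu]^{<\mu}$ of size $\le\nu$ such that every subset of $\nu$ of size $\le\mu$ is covered by countably many members of $\mathcal P_\nu$. This follows by induction. For $\nu=\mu$ take $\{\mu_n:n<\omega\}$. For $\nu>\mu$, copy $\mathcal P_{|\alpha|}$ to each ordinal $\alpha\in[\mu,\nu)$ by a bijection, and take the union of the copies. This works because $\nu$ is a successor cardinal or has countable cofinality, so a subset of size $\le\mu$ is a countable union of bounded sets.

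For a collection $Z$ of subsets of $\mu$, let
\[
\overline Z=\{z\subseteq\mu:\text{for each $n$ there is $z'\in Z$ with }z\cap\mu_n=z'\cap\mu_n\}.
\]
If $|Z|<\mu$, then $|\overline Z|\le|Z|^{\aleph_0}<\mu$. Choose distinct sets $z_\alpha\subseteq\mu$, by recursion on $\alpha<\lambda$, so that
\[
z_\alpha\notin\overline{\{z_\beta:\beta\in P\cap\alpha\}}\qquad\text{for all }P\in\mathcal P_\lambda .
\]
This is possible, as at most $\lambda<2^\mu$ sets are excluded at each stage. Put
\[
a_\alpha=\{(n,z_\alpha\cap\mu_n):n<\omega\}.
\]
Since $\mu$ is a strong limit, the sets $a_\alpha$ lie in one set of size $\mu$. We check that they form a $\mu^+$-free family.

Let $u\subseteq\lambda$ have size $\le\mu$, and cover it by sets $P_k\in\mathcal P_\lambda$, $k<\omega$. For $\alpha\in u$ choose $k(\alpha)$ with $\alpha\in P_{k(\alpha)}$. Then choose $m(\alpha)\ge k(\alpha)$ such that $z_\alpha$ differs below $\mu_{m(\alpha)}$ from every $z_\beta$ with $\beta\in P_{k(\alpha)}\cap\alpha$. Let $u_n=\{\alpha\in u:m(\alpha)\le n\}$.

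If $\alpha\ne\beta$ lie in $u_n$ and $k(\alpha)=k(\beta)$, then $z_\alpha$ and $z_\beta$ differ below $\mu_n$. So the map $\beta\mapsto z_\beta\cap\mu_n$ is at most $(n+1)$-to-one on $u_n$. Thus for each $\alpha\in u$, only finitely many $z_\beta$ with $\beta\in u_{m(\alpha)}$ agree with $z_\alpha$ below $\mu_{m(\alpha)}$. Hence there is $m'(\alpha)\ge m(\alpha)$ such that $z_\alpha$ differs below $\mu_{m'(\alpha)}$ from every $z_\beta$ with $\beta\in u_{m(\alpha)}\setminus\{\alpha\}$.

Delete from $a_\alpha$ the pairs with $n<m'(\alpha)$. If $\alpha\ne\beta$ lie in $u$ and, say, $m(\beta)\le m(\alpha)$, then what is left of $a_\alpha$ misses $a_\beta$. So $\langle a_\alpha:\alpha\in u\rangle$ is free.
\end{proof}

\end{document}
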